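\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
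\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fm}{\mathfrak{m}}

\title{Algebras having a generalized standard stable tube\\ and tilting bundles on noncommutative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finite dimensional algebra over an algebraically closed field has a faithful generalized standard stable tube if and only if it is the endomorphism algebra of a tilting bundle on an integral rational noncommutative projective curve, possibly singular. We use this to characterize the selfinjective algebras having a generalized standard quasi-tube, and to show that the curves arising from tame algebras are nodal and of explicit weight types. We also prove that an algebra all of whose Auslander--Reiten components are generalized standard is tame of linear growth.
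\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $K$. The letters $A$ and $B$ stand for nonzero basic finite dimensional $K$-algebras, which need not be connected. Modules are right modules, and $\md A$ is the category of the finite dimensional ones. We write $D=\Hom_K(-,K)$, $\tau_A=D\Tr$, and $\Gamma_A$ for the Auslander--Reiten quiver of $A$. A \emph{brick} is a module with endomorphism algebra $K$. ``Almost all'' means all but finitely many, modules being counted up to isomorphism.

Skowro\'nski \cite{S1} calls a family $\cC$ of components of $\Gamma_A$ \emph{generalized standard} if $\rad_A^\infty(M,N)=0$ whenever $M$ and $N$ lie in $\cC$. The family is \emph{faithful} if its annihilator $\ann_A\cC$ is zero, and one can always arrange this by passing to $A/\ann_A\cC$. Malicki and Skowro\'nski \cite[Theorem 1.2]{MS2} showed that, up to finitely many modules, every infinite generalized standard component is built from two kinds of algebras. These are the tilted algebras and the algebras having a faithful generalized standard family of stable tubes. They record the structure of the second kind as an open problem, already for a single tube \cite[Section 1]{MS2}.

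Answers are known under assumptions on how the tubes interact with the other components. Lenzing and de la Pe\~na \cite{LP1} proved that the algebras with a sincere separating family of stable tubes are the concealed canonical algebras, that is, the endomorphism algebras of tilting bundles on weighted projective lines (see also \cite{RS}). Without such assumptions there are large classes of examples \cite{S4,LP2,MS1}. In particular, every algebra is a quotient of an algebra with a faithful generalized standard stable tube, so a list of quivers with relations cannot be expected.

The situation for selfinjective algebras is similar. Those with an acyclic generalized standard component were described by Skowro\'nski and Yamagata \cite{SY1,SY2}. The case of a generalized standard quasi-tube is singled out as an open problem by Jaworska-Pastuszak, Kwiecie\'n and Skowro\'nski \cite{JKS}, whose paper is our starting point. They settle the case of a family of quasi-tubes maximally saturated by simple and projective modules. We show here that all additional assumptions can be dropped if weighted projective lines are replaced by curves with arbitrary singularities.

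We need the following notions (compare \cite{BD1,DV}). A \emph{noncommutative curve} is a pair $\XX=(X,\cA)$, where $X$ is a reduced projective curve and $\cA$ is a coherent torsion-free sheaf of $\cO_X$-algebras whose generic stalks are full matrix algebras over the function fields. Replacing $X$ by the spectrum of the centre of $\cA$, we may and do assume that this centre is $\cO_X$. We call $\XX$ \emph{integral} if $X$ is irreducible, and \emph{rational} if all components of $X$ are rational. The coherent and the quasi-coherent right $\cA$-modules form categories $\coh\XX$ and $\Qcoh\XX$. A \emph{vector bundle} is a coherent $\cA$-module with projective stalks. A vector bundle $T$ is \emph{tilting} if $\Ext^1(T,T)=0$ and $\RHom(T,F)\neq0$ for every nonzero object $F$ of the derived category of $\Qcoh\XX$. In this case we put
\[\Phi=\Hom(T,-)\colon \coh\XX\longrightarrow\md\End(T).\]
For a closed point $x$, we let $\cT_x$ consist of the modules $\Phi(F)$ with $F$ indecomposable and supported at $x$.

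Our main result solves the problem from \cite{MS2} over algebraically closed fields.

\begin{thm}\label{main}
For an algebra $B$ the following conditions are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Gamma_B$ has a faithful generalized standard stable tube.
\item $B\cong\End(T)$ for a tilting bundle $T$ on an integral rational noncommutative curve $\XX=(X,\cA)$.
\end{enumerate}
The equivalence remains true if ``stable tube'' is replaced by ``family of stable tubes'' and ``integral'' is omitted. In both cases $\XX$ and $T$ can be chosen so that each of the given tubes is $\cT_x$ for a point $x$ with $\cA_x$ hereditary.
\end{thm}

The proof also shows that every such tube deforms into tubes of Kronecker modules.

\begin{cor}\label{kron}
An algebra $B$ with a faithful generalized standard stable tube is a subalgebra of an algebra $C$ Morita equivalent to the Kronecker algebra, in such a way that almost all tubes of $\Gamma_C$ restrict to faithful generalized standard stable tubes of $\Gamma_B$.
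\end{cor}

For an ideal $I$ of $A$ put $\ell_A(I)=\{a\in A\mid aI=0\}$. A \emph{residual identity} of $A/I$ is the sum $e$ of those members of a complete set of orthogonal primitive idempotents of $A$ which do not lie in $I$. Thus $A/I\cong eAe/eIe$.

\begin{thm}\label{selfinj}
For a selfinjective algebra $A$ the following conditions are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Gamma_A$ has a generalized standard quasi-tube.
\item $\Gamma_A$ has a generalized standard stable tube of rank one.
\item There are an ideal $I$ of $A$ and a tilting bundle $T$ on an integral rational noncommutative curve such that $A/I\cong\End(T)$ and, for a residual identity $e$ of $A/I$,
\begin{enumerate}[\rm (a)]
\item $\ell_A(I)\subseteq Ie$;
\item the $eAe$-module $Ie/\ell_A(I)$ has a finite filtration with factors $\Phi(S)$, for simple sheaves $S$.
\end{enumerate}
\end{enumerate}
If {\rm (iii)} holds, then almost all $\cT_x$ are generalized standard components of $\Gamma_A$.
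\end{thm}

When $A/I$ is triangular, the equality $\ell_A(I)=Ie$ is the criterion of \cite{SY1,SY2} by which $A$ is recognized in \cite{JKS} as an orbit algebra of a repetitive category. Theorem \ref{selfinj} says that in general this equality holds up to sheaves of finite length.

We next turn to tame algebras. A curve $\XX$ is \emph{nodal} if all $\cA_x$ are nodal orders in the sense of Drozd (see Section 6). Let $y$ be a point of the normalization of $X$, lying over $x$. Its \emph{weight} $p(y)$ is the number of simple $\cA_x$-modules if $\cA_x$ is hereditary, and $\infty$ otherwise.

\begin{thm}\label{tame}
Let $B=\End(T)$ for a tilting bundle $T$ on an integral rational noncommutative curve $\XX$. If $B$ is tame, then $\XX$ is nodal and
\[\sum_{y\in\PP}\Big(1-\frac1{p(y)}\Big)\leq2 .\]
Hence either $B$ is tame concealed or tubular, or the weights different from $1$ are $(\infty)$, $(p,\infty)$, $(\infty,\infty)$ or $(2,2,\infty)$. Conversely, if $\XX$ is nodal, the inequality holds and $\operatorname{char}K\neq2$, then $B$ is tame.
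\end{thm}

The converse is deduced from a theorem of Burban and Drozd \cite{BD2}, and the assumption on the characteristic is taken from there. By \cite{CB1}, almost all bricks of a given dimension over a tame algebra lie on the mouths of tubes of rank one, and such tubes are generalized standard. So Theorems \ref{main} and \ref{tame} describe the one-parameter families of bricks over an arbitrary tame algebra.

\begin{thm}\label{growth}
For an algebra $A$ the following conditions are equivalent.
\begin{enumerate}[\rm (i)]
\item For each $d$, almost all indecomposable $A$-modules of dimension $d$ lie in generalized standard components.
\item There is a finite set of tame concealed or tubular quotient algebras of $A$ such that, for each $d$, almost all indecomposable $A$-modules of dimension $d$ are modules over one of them.
\end{enumerate}
In particular, if every component of $\Gamma_A$ is generalized standard, then $A$ is tame of linear growth.
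\end{thm}

Conclusions of this kind were obtained by Skowro\'nski for cycle-finite and for strongly simply connected algebras \cite{S2,S3}.

The proof of Theorem \ref{main} uses King's moduli spaces \cite{Ki}, the stability of bricks fixed by $\tau$ \cite{CKW}, and a variant of Langton's extension argument \cite{La}. The passage from an algebra to an order is inspired by the use of universal localization for tame hereditary algebras in \cite{CB2}.

Section 2 constructs tubes from a tilting bundle. Section 3 deforms a given tube into a family of modules over a projective curve, and Section 4 recovers the algebra from this family. Theorem \ref{selfinj} is proved in Section 5, and Theorems \ref{tame} and \ref{growth} in Section 6. Section 7 contains examples. Unexplained facts from representation theory can be found in \cite{ASS,Ri,SS}.

\section{Tilting bundles on noncommutative curves}

In this section we prove the implication (ii)$\Rightarrow$(i) of Theorem \ref{main}, together with two lemmas needed for the converse.

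Let $E\in\md B$ have a projective resolution $0\to P_1\xrightarrow{f}P_0\to E\to0$. For $N\in\md B$ there is the Auslander--Reiten formula
\begin{equation}\label{AR}
D\Ext^1_B(E,N)\cong\Hom_B(N,\tau_BE).
\end{equation}
We denote by $E^\perp$ the class of all $B$-modules $N$, of any dimension, with $\Hom_B(E,N)=0=\Ext^1_B(E,N)$. Equivalently, $\Hom_B(f,N)$ is bijective. This class is closed under kernels, cokernels, extensions and direct sums.

Recall that a stable tube is generalized standard exactly when its mouth modules are pairwise orthogonal bricks \cite[Corollary 5.3]{S1}. Recall also that, for $N$ indecomposable, a nonzero element of $\Ext^1(N,\tau N)$ annihilated by $\rad\End(N)$ is an almost split sequence.

Let $\XX=(X,\cA)$ be a noncommutative curve, and let $\coh_0\XX$ be the category of sheaves of finite length. A closed point $x$ is \emph{regular} if $\cO_x$ is a discrete valuation ring and $\cA_x$ is a full matrix algebra over it. Almost all points are regular, and a regular point $x$ supports a unique simple sheaf $S_x$.

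Let $T$ be a tilting bundle and $B=\End(T)$. As $X$ is a curve, $\Ext^i(T,-)$ vanishes for $i\geq2$. By tilting theory \cite{Ke1}, $\RHom(T,-)$ is an equivalence between the derived categories of $\Qcoh\XX$ and $\Mod B$, with quasi-inverse $-\otimes^{\mathbf L}_BT$. It agrees with $\Phi$ on $\coh_0\XX$. Hence $\Phi\colon\coh_0\XX\to\md B$ is exact, fully faithful and bijective on all $\Ext$ groups. For $x$ regular we put $E_x=\Phi(S_x)$.

\begin{prop}\label{tubes}
For the regular points $x$, the $\cT_x$ are pairwise orthogonal generalized standard stable tubes of $\Gamma_B$ of rank one. Their modules have projective and injective dimension at most one. If a set $\Sigma$ of regular points meets every component of $X$, then $(\cT_x)_{x\in\Sigma}$ is faithful. If $\XX$ is integral, then every infinite set of modules $E_x$ is faithful.
\end{prop}

\begin{proof}
Let $O=\cO_x$ and $F=O/\fm_x^k$, and let $P^\bullet$ be a bounded above complex of finitely generated free $O$-modules. Since $DF\cong F$, there are isomorphisms, natural in $P^\bullet$,
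\[\RHom_O(F,P^\bullet)\cong(P^\bullet\otimes_OF)[-1],\qquad \RHom_O(P^\bullet,F)\cong D(P^\bullet\otimes_OF).\]
We transport them to $\cA_x$ by Morita equivalence and apply them to the stalk of $N\otimes^{\mathbf L}_BT$, where $N\in\md B$. For $E$ in $\cT_x$ this gives isomorphisms, natural in $N$,
\[\Ext^i_B(E,N)\cong D\Ext_B^{1-i}(N,E)\qquad(i\in\mathbb Z).\]
The cases $i=2$ and $i=-1$ bound the projective and the injective dimension of $E$. The case $i=1$, formula \eqref{AR} and the Yoneda lemma give $\tau_BE\cong E$. Since $\Phi$ preserves $\End$ and $\Ext^1$, it sends the almost split sequences of finite length $\cA_x$-modules to almost split sequences in $\md B$. So $\cT_x$ is a stable tube of rank one whose mouth is the brick $E_x$. Orthogonality is clear.

If $b\in\End(T)$ annihilates $\cT_x$, then $b(T_x)\subseteq\bigcap_k\fm_x^kT_x=0$. If $b$ annihilates $E_x$, then $b(T_x)\subseteq\fm_xT_x$. Both assertions on faithfulness follow, because $T$ is torsion-free.
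\end{proof}

\begin{lem}\label{torsion}
Let $\Sigma$ be a set of regular points meeting every component of $X$. If $N\in\md B$ lies in $E_x^\perp$ for all $x\in\Sigma$, then $N\cong\Phi(F)$ for some $F\in\coh_0\XX$.
\end{lem}

\begin{proof}
Put $F=N\otimes^{\mathbf L}_BT$. The duality in the previous proof gives $\RHom(F,S_x)=\RHom_B(N,E_x)=0$ for $x\in\Sigma$. By Nakayama's lemma, $F$ is acyclic at these points. So its cohomology sheaves $F^j$ have finite length, and $H^j\RHom(T,F)=\Phi(F^j)$. Since $\RHom(T,F)=N$ and $\Phi$ is faithful on $\coh_0\XX$, we get $F^j=0$ for $j\neq0$.
\end{proof}

\begin{lem}\label{gen}
Let $T$ be any vector bundle with $\cA\in\add T$ and $\Ext^1(T,T)=0$. Assume that for almost all $x$ there is an exact sequence $0\to T_1\to T_0\to S_x\to0$ with $T_0,T_1\in\add T$. Then $T$ is tilting.
\end{lem}

\begin{proof}
Choose one such regular point on each component of $X$. These points form an ample Cartier divisor $\Sigma$, and $\cA/\cA(-k\Sigma)$ is filtered by the $S_x$ with $x\in\Sigma$. Hence $\RHom(T,F)=0$ implies $\RHom(\cA(-k\Sigma),F)=0$ for all $k\geq0$. Passing to the direct limit, we see that $F$ has no cohomology on the affine set $X\setminus\Sigma$, so it is acyclic there. Two disjoint choices of $\Sigma$ give $F=0$.
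\end{proof}

\section{Deformations of stable tubes}

The purpose of this section is to attach to a family of tubes a vector bundle with an action of the algebra on a smooth projective curve.

Let $U$ be an open neighbourhood of $0$ in $\operatorname{Spec}K[u]$. A \emph{family} of $A$-modules over $U$ is a $K[U]$-$A$-bimodule $\bM$ which is free of finite rank over $K[U]$. Its fibres are the modules $M_a=\bM/(u-a)\bM$ for $a\in U$. Every infinite set of fibres has the same annihilator in $A$ as $\bM$.

\begin{lem}\label{generic}
Let $N\in\md A$ and $j\geq0$. Then $\dim\Ext^j_A(M_a,N)$ takes the same value $c$ for almost all $a$, and $\dim\Ext^j_A(\bM/u^k\bM,N)-kc$ is a bounded function of $k$.
\end{lem}

\begin{proof}
Resolve $\bM$ by finitely generated projective $K[U]\otimes_KA$-modules and apply $-\otimes_ADN$. We obtain a complex of finitely generated free $K[U]$-modules. Since $\bM$ is free over $K[U]$, the reductions of this complex modulo $u-a$ and modulo $u^k$ compute $\Tor^A_j(-,DN)=D\Ext^j_A(-,N)$ on the modules in question. Take for $c$ the rank of its $j$-th homology.
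\end{proof}

From now on let $\cT=(\cT_\lambda)$ be a faithful generalized standard family of stable tubes of $\Gamma_B$, and write $\tau=\tau_B$. Since $B$ embeds in a module from $\add\cT$, a nonzero map from $\cT$ to $B$ would give a nonzero map in $\rad_B^\infty$ between modules of $\cT$. So $\Hom_B(\cT,B)=0$, and dually $\Hom_B(DB,\cT)=0$. Thus the modules of $\cT$ have projective and injective dimension at most one \cite[Lemma 5.9]{S1}. Each $\add\cT_\lambda$ is an exact abelian subcategory of $\md B$ closed under extensions. Its simple objects are the mouth modules, and its indecomposable objects are uniserial (see \cite[3.1]{Ri}, \cite[Chapter X]{SS}). Length in this category is called \emph{quasi-length}.

For a module $M$ with a projective resolution $0\to P_1\to P_0\to M\to 0$ put
\begin{align*}
\theta_M(N)&=\dim\Hom_B(P_0,N)-\dim\Hom_B(P_1,N)\\
&=\dim\Hom_B(M,N)-\dim\Hom_B(N,\tau M).
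\end{align*}
This is additive on exact sequences in both $M$ and $N$. Let $\theta_\lambda$ be the sum of the $\theta_S$ over the mouth modules $S$ of $\cT_\lambda$. As $\tau$ permutes these modules,
\begin{equation}\label{theta}
\theta_\lambda(N)=\sum_S\big(\dim\Hom_B(S,N)-\dim\Hom_B(N,S)\big).
\end{equation}
In particular, $\theta_\lambda$ vanishes on $\cT$.

\begin{lem}\label{deform}
Let $\cT_\lambda$ have rank $r$. There is a family $\bM$ of $B$-modules with the following properties.
\begin{enumerate}[\rm (a)]
\item For all $k\geq1$, $\bM/u^k\bM$ is a module of $\cT_\lambda$ of quasi-length $kr$. In particular, $\ann_B\bM=\ann_B\cT_\lambda$.
\item Almost all $M_a$ are bricks of projective dimension one with $\tau M_a\cong M_a$ and $\theta_{M_a}=\theta_\lambda$.
\item For almost all $a$, we have $\Hom_B(M_a,M_b)=0$ for almost all $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $M$ in $\cT_\lambda$ of quasi-length $r$, with resolution $0\to P_1\xrightarrow{f}P_0\to M\to0$. Then $M$ is a brick and $\Ext^1_B(M,M)=K$. Choose $g\colon P_1\to P_0$ whose composite with $P_0\to M$ represents a nonzero extension. Let $\nu$ be the Nakayama functor. The map $\nu f$ is surjective because $\Hom_B(M,B)=0$. Let $U$ be the open set of those $a$ for which $f+ag$ is injective and $\nu(f+ag)$ is surjective. Over $U$ we obtain families
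\[\bM=\operatorname{Coker}(f+ug),\qquad\bN=\operatorname{Ker}(\nu f+u\,\nu g),\]
whose formation commutes with base change. Hence $f+ag$ is a projective resolution of $M_a$, and we have $\theta_{M_a}=\theta_M=\theta_\lambda$, $N_a=\tau M_a$ and $\bN/u^k\bN=\tau(\bM/u^k\bM)$.

(a) The module $\bM/u^k\bM$ is an iterated extension of copies of $M$, so it lies in $\add\cT_\lambda$. By the choice of $g$, $\bM/u^2\bM$ is the nonsplit self-extension of $M$, which is uniserial in $\add\cT_\lambda$. Let $S$ be the direct sum of the mouth modules, and let $k\geq2$. On $\Hom_B(\bM/u^k\bM,S)$ the nilpotent operators $u$ and $u^2$ have kernels $\Hom_B(M,S)$ and $\Hom_B(\bM/u^2\bM,S)$. Both are one-dimensional, so the whole space is one-dimensional. Therefore $\bM/u^k\bM$ is indecomposable. Every module of $\cT_\lambda$ is a subquotient of one of these modules, which gives the equality of annihilators.

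(b) Almost all $M_a$ are bricks, by semicontinuity. Since $\theta_{M_a}(M_a)=\theta_\lambda(M)=0$, we have $\Hom_B(M_a,N_a)\neq0$ for all $a\in U$. So the linear system defining bimodule maps $\bM\to\bN$ has a nonzero solution $\varphi$. Dividing by a power of $u$, we may assume that $\varphi\neq0$ modulo $u$.

The image of $\varphi$ modulo $u^2$ is a subobject of the uniserial object $\bN/u^2\bN$. It is not contained in $u\bN/u^2\bN$, so it contains $u\bN/u^2\bN$. By Nakayama's lemma, the image of $\varphi$ contains $u\bN$ after localizing at $0$. The ranks of $\bM$ and $\bN$ agree, since $M$ and $\tau M$ both have quasi-length $r$. Hence $\varphi$ is bijective on almost all fibres.

(c) By (a), $\dim\Hom_B(\bM/u^k\bM,M)=1$ for all $k$. Lemma \ref{generic} gives $\Hom_B(M_a,M_0)=0$ for almost all $a$. Now use semicontinuity in the second variable.
\end{proof}

Choose tubes $\cT_1,\dots,\cT_m$ in $\cT$ which form a faithful family and for which every $\theta_\lambda$ is a rational linear combination of $\theta_1,\dots,\theta_m$. Let $\bM^1,\dots,\bM^m$ be the families given by Lemma \ref{deform}, and put $\theta=\theta_1+\dots+\theta_m$.

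A module $N$ is \emph{semistable} if $\theta(N)=0$ and $\theta(N')\leq0$ for all submodules $N'$. It is \emph{stable} if moreover $N\neq0$ and $\theta(N')<0$ whenever $0\neq N'\neq N$. The semistable modules form an exact abelian subcategory closed under extensions, whose simple objects are the stable modules \cite{Ki}.

\begin{lem}\label{stable}
The mouth modules of all tubes $\cT_\lambda$ are stable, and so are almost all $M^i_a$.
\end{lem}

\begin{proof}
The form $\theta$ vanishes on all these modules. Let $N$ be a nonzero proper submodule of a mouth module of $\cT_\lambda$. No mouth module of $\cT$ has a nonzero map to $N$. By \eqref{theta}, we have $\theta_i(N)\leq0$ for all $i$, and $\theta_\lambda(N)<0$. The last inequality forces some $\theta_i(N)$ to be nonzero, so $\theta(N)<0$.

For almost all $a$, semicontinuity gives $\Hom_B(M^j_0,M^i_a)=0$ for $j\neq i$. Let $N$ be a nonzero proper submodule of such an $M^i_a$. Then $\theta_j(N)\leq0$ for $j\neq i$, while Lemma \ref{deform}(b) gives $\theta_i(N)=-\dim\Hom_B(N,M^i_a)<0$.
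\end{proof}

For a sheaf $V$ on a curve we write $V_y$ for the stalk and $V(y)$ for the fibre at $y$.

\begin{prop}\label{bundle}
There are a finite disjoint union $Y$ of projective lines, a locally free $\cO_Y$-module $V$ of finite rank with a faithful $\cO_Y$-linear right action of $B$, and a finite set $Z\subset Y$ meeting every component, such that the following hold for all $y\in Y^\circ=Y\setminus Z$.
\begin{enumerate}[\rm (a)]
\item $E_y=V(y)$ is a stable module of projective dimension one, and $\tau E_y\cong E_y$.
\item $V_y/\fm_y^2V_y$ is a nonsplit self-extension of $E_y$.
\item $V(z)\in E_y^\perp$ for all $z\in Y$ different from $y$.
\end{enumerate}
Moreover, $\theta=\sum_i\theta_{E_{y_i}}$ for some points $y_1,\dots,y_m\in Y^\circ$ meeting every component. In particular, $Y=\PP$ if $m=1$.
\end{prop}

\begin{proof}
Let $\mathfrak M$ be the disjoint union of King's moduli spaces of stable representations of the quiver of $B$, for the dimension vectors $\mathbf d$ of the modules $M^i_0$. By Lemmas \ref{deform} and \ref{stable}, each $\bM^i$ defines a nonconstant morphism from a dense open subset of the affine line to $\mathfrak M$. Removing finitely many points from the union of the images, we obtain a smooth locally closed curve $Y^\circ\subseteq\mathfrak M$ whose points are modules as in Lemma \ref{deform}(b). Its smooth completion $Y$ is a union of projective lines, by L\"uroth's theorem. Choose $y_i$ in the image of the $i$-th morphism, on the component which that morphism dominates. Then $\theta_{E_{y_i}}=\theta_i$. This choice can be made again whenever $Y^\circ$ is shrunk.

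The group $\mathrm{GL}(\mathbf d)/K^*$ acts properly on the stable representations, with scheme-theoretically trivial stabilizers. So these form a principal bundle over $\mathfrak M$ \cite[Proposition 0.9]{MFK}. By Tsen's theorem and Hilbert's Theorem 90, the bundle is trivial at the generic points of $Y^\circ$. After shrinking $Y^\circ$ it therefore has a section. This gives a free $\cO_{Y^\circ}$-module $V$ with an action of $B$, whose fibres are pairwise nonisomorphic and satisfy (a). The action is faithful by Lemma \ref{deform}(a). If the extension in (b) split, then the immersion $Y^\circ\to\mathfrak M$ would have zero differential at $y$. So (b) holds.

We now extend $V$ over a point $z\in Y\setminus Y^\circ$. Let $G$ be the generic stalk of $V$ on the component of $z$. Let $f$ be a projective resolution of $E=\bigoplus_iE_{y_i}$. By stability and \eqref{AR}, the map $\Hom_B(f,V)$ is bijective on almost all fibres. Hence $\Hom_B(f,G)$ is bijective.

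Since $B$ is finite dimensional, $G$ contains $B$-invariant $\cO_z$-lattices $L$. For each of them, $\Hom_B(E,L)=0$ and $\Ext^1_B(E,L)$ is finite dimensional. Choose $L$ so that this dimension is minimal. For any $B$-submodule $L'$ with $\fm_zL\subseteq L'\subseteq L$, the long exact sequence gives
\[\theta(L/L')=\dim\Ext^1_B(E,L')-\dim\Ext^1_B(E,L)\geq0.\]
Equality holds for $L'=\fm_zL\cong L$. Thus $L/\fm_zL$ is semistable, and we put $V_z=L$.

Finally, remove from $Y^\circ$ the finitely many points $y$ for which $E_y$ is a stable factor of one of the new fibres, and at least one point of each component. Now let $y\in Y^\circ$ and $z\neq y$. Then $V(z)$ is semistable and has no stable factor $E_y$, so there are no nonzero maps between $E_y$ and $V(z)$ in either direction. Together with \eqref{AR}, this proves (c).
\end{proof}

\section{Proof of Theorem \ref{main}}

The implication (ii)$\Rightarrow$(i), for a tube and for a family, is contained in Proposition \ref{tubes}. For the converse we keep the notation of Proposition \ref{bundle}. Put
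\[\cM=\sEnd_{\cO_Y}(V)^{\mathrm{op}},\qquad C=H^0(Y,\cM),\]
and let $Q$ be the product of the generic stalks of $\cM$. We have inclusions of rings $B\subseteq C\subseteq Q$. For $z\in Y$, let $Q_z$ be the factor of $Q$ containing $\cM_z$, and put $W_z=Q_z/\cM_z$. There is an exact sequence of right $B$-modules
\begin{equation}\label{parts}
0\longrightarrow C/B\longrightarrow Q/B\xrightarrow{\ \psi\ }\bigoplus_{z\in Y}W_z\longrightarrow H^1(Y,\cM)\longrightarrow0 .
\end{equation}
As a right $B$-module, $\cM_z$ is a direct sum of $\dim V(z)$ copies of $V_z$. So for $y\in Y^\circ$ the module $W_y$ is the union of a chain of finite dimensional submodules with factors $E_y$. In particular, it has no nonzero maps to $E_y^\perp$. We put $W^\circ=\bigoplus_{y\in Y^\circ}W_y$.

The next proposition is the main step of the proof.

\begin{prop}\label{key}
We have $H^1(Y,\cM)=0$, and $C/B\in E_y^\perp$ for all $y\in Y^\circ$.
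\end{prop}

\begin{proof}
Fix $y\in Y^\circ$. Put $E=E_y$ and $n=\dim E$, and let $f\colon P_1\to P_0$ be a projective resolution of $E$. For $z\neq y$, Proposition \ref{bundle}(c) and Nakayama's lemma show that $\Hom_B(f,V_z)$ is bijective. Hence $Q$ lies in $E^\perp$, and so do $\cM_z$ and $W_z$ for $z\neq y$.

We claim that the map
\begin{equation}\label{ext}
\Ext^1_B(E,B)\longrightarrow\Ext^1_B(E,\cM_y)
\end{equation}
is bijective. Consider the finitely generated $\cO_y$-module $N=\Ext^1_B(E,V_y)$. Since $\Ext^1_B(E,-)$ is right exact,
\[N/\fm_y^kN=\Ext^1_B(E,V_y/\fm_y^kV_y)\cong D\Hom_B(V_y/\fm_y^kV_y,E).\]
This is one-dimensional for $k=1$, and also for $k=2$ by Proposition \ref{bundle}(b). Therefore $N=K$, and the target of \eqref{ext} has dimension $n$. So does the source, by \eqref{AR}. The composite of \eqref{ext} with the map to $\Ext^1_B(E,\cM(y))$ is dual to
\[\Hom_B(\cM(y),E)\longrightarrow\Hom_B(B,E)=E.\]
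The latter map is surjective, because $E$ is an $\cM(y)$-module. Hence \eqref{ext} is injective, and the claim follows.

Since $Q\in E^\perp$, the connecting homomorphisms identify $\Hom_B(E,\psi)$ with \eqref{ext}. Moreover, $\Ext^1_B(E,-)$ vanishes on the source and on the target of $\psi$. Thus, in the commutative square formed by the maps $\Hom_B(f,-)$ and $\Hom_B(P_i,\psi)$, the latter induce isomorphisms on the kernels and on the cokernels of the former. The square is therefore bicartesian. It follows that $\Hom_B(f,-)$ is bijective on the kernel and on the cokernel of $\psi$. By \eqref{parts}, both $C/B$ and $H^1(Y,\cM)$ lie in $E^\perp$.

This holds for every $y\in Y^\circ$, so the map $W^\circ\to H^1(Y,\cM)$ is zero. It is also surjective, by Serre vanishing for an ample divisor supported in $Y^\circ$. Hence $H^1(Y,\cM)=0$.
\end{proof}

Let $\cO_Z$ be the semilocal ring of $Y$ at $Z$. Let $\cM_Z\subseteq Q$ be the ring of sections of $\cM$ regular at $Z$, that is, the kernel of $Q\to\bigoplus_{z\in Z}W_z$. It lies in $E_y^\perp$ for all $y\in Y^\circ$.

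\begin{prop}\label{ring}
There is a subalgebra $R$ of $\cM_Z$ such that $R\cap C=B$ and $R+C=\cM_Z$. It lies in $E_y^\perp$ for all $y\in Y^\circ$, and it contains $\mathfrak c\cM_Z$ for an ideal $\mathfrak c\subseteq\rad\cO_Z$ of finite codimension.
\end{prop}

\begin{proof}
Since $\psi$ is surjective, $\cM_Z/C\cong W^\circ$. So we have an exact sequence of right $B$-modules
\[0\longrightarrow C/B\longrightarrow\cM_Z/B\longrightarrow W^\circ\longrightarrow0 .\]
By Proposition \ref{key}, it splits uniquely over each finite dimensional submodule of $W^\circ$ filtered by the $E_y$. These splittings are compatible, so the sequence splits. Let $R\supseteq B$ be the right $B$-submodule of $\cM_Z$ with $\cM_Z/B=C/B\oplus R/B$. Then $R/B\cong W^\circ$ and $\cM_Z/R\cong C/B$. In particular, $R\in E_y^\perp$ for $y\in Y^\circ$.

Let $r\in R$. Left multiplication by $r$ sends $B$ into $R$, so it induces a homomorphism of right $B$-modules $R/B\to\cM_Z/R$. This is zero, since $\Hom_B(W^\circ,C/B)=0$. Hence $rR\subseteq R$, and $R$ is a subalgebra.

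The annihilator $J$ of the finite dimensional right $R$-module $\cM_Z/R$ equals $\{r\in\cM_Z\mid\cM_Zr\subseteq R\}$. It is a left ideal of $\cM_Z$ of finite codimension, and it is contained in $R$. Take for $\mathfrak c$ the intersection of $\rad\cO_Z$ with the annihilator of the $\cO_Z$-module $\cM_Z/J$.
\end{proof}

Let $X$ be the reduced projective curve obtained from $Y$ by pinching $Z$ to one point $x_0$ with local ring $K+\mathfrak c$ (see \cite{Fe}). Let $\pi\colon Y\to X$ be its normalization. We regard $\cM_Z/R$ as a skyscraper sheaf at $x_0$ and define $\cA$ by the exact sequence
\begin{equation}\label{order}
0\longrightarrow\cA\longrightarrow\pi_*\cM\longrightarrow\cM_Z/R\longrightarrow0 .
\end{equation}
Thus $\cA$ is a coherent sheaf of $\cO_X$-algebras with $\cA_{x_0}=R$ and $\cA_y=\cM_y$ for $y\in Y^\circ$. Passing to the centre of $\cA$ does not change the categories of sheaves. It yields a rational noncommutative curve $\XX$, which is integral if $\cT$ is a single tube. The points of $Y^\circ$ are regular.

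\begin{prop}\label{tilting}
$T=\cA$ is a tilting bundle, $\End(T)=B$, and $\Phi(S_y)=V(y)$ for $y\in Y^\circ$.
\end{prop}

\begin{proof}
The cohomology sequence of \eqref{order} and Propositions \ref{key} and \ref{ring} give
\[\End(T)=H^0(X,\cA)=R\cap C=B,\qquad\Ext^1(T,T)=H^1(X,\cA)=0.\]
The sheaf $S_y$ is the skyscraper $V(y)$, so $\Phi(S_y)=V(y)$.

Let $y\in Y^\circ$, and let $f\colon P_1\to P_0$ be a projective resolution of $E_y$. Consider the morphism $f\otimes_B\cA$ in $\add T$. The $\cA_x$-dual of its stalk at $x$ is $\Hom_B(f,\cA_x)$. For $x\neq y$ this is bijective, because $\cA_x\in E_y^\perp$. For $x=y$ it is injective, with cokernel $\Ext^1_B(E_y,\cM_y)$ of dimension $n=\dim E_y$. This cokernel is a simple module over $\cM_y\cong M_n(\cO_y)$. Dualizing back, we get an exact sequence
\[0\longrightarrow P_1\otimes_B\cA\longrightarrow P_0\otimes_B\cA\longrightarrow S_y\longrightarrow0 .\]
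Now Lemma \ref{gen} applies.
\end{proof}

This proves (i)$\Rightarrow$(ii). It remains to locate the given tubes on $\XX$.

A stable module is either one of the $E_{y_i}$ or lies in all $E_{y_i}^\perp$. By Lemma \ref{torsion}, it belongs to $\Phi(\coh_0\XX)$. Conversely, let $S$ be a simple sheaf. Then $\Phi(S)$ is one of the $E_{y_i}$ or lies in all $E_{y_i}^\perp$. In both cases it is semistable, since $\theta=\sum_i\theta_{E_{y_i}}$. Hence $\Phi$ is an equivalence from $\coh_0\XX$ to the category of semistable modules.

By Lemma \ref{stable}, the mouth modules of $\cT_\lambda$ correspond to simple sheaves. They are connected by nonsplit extensions. By \eqref{AR} and its dual, they have no extensions in either direction with other stable modules. On the other hand, the simple sheaves at any one point are connected by nonsplit extensions, because the completed stalk of $\cA$ has a local centre. So the mouth modules of $\cT_\lambda$ correspond precisely to the simple sheaves at one point $x$, and $\cT_\lambda=\cT_x$. These modules have projective dimension at most one, so $\Ext^2$ vanishes between the simple $\cA_x$-modules. Thus $\cA_x$ is hereditary, and Theorem \ref{main} is proved. \qed

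\begin{proof}[Proof of Corollary \ref{kron}]
Here $Y=\PP$, and Proposition \ref{key} gives $\Ext^1(V,V)=0$. Hence $V\cong\cO(k)^a\oplus\cO(k+1)^b$ for some $k,a,b$. If $ab=0$, then all fibres of $V$ are isomorphic over $C$, hence over $B$, which is false. So $C$ is Morita equivalent to the Kronecker algebra, and its tubes consist of the modules $V_y/\fm_y^jV_y$. For $y\in Y^\circ$ they restrict to the tubes $\cT_y$ of Proposition \ref{tubes}.
\end{proof}

\section{Proof of Theorem \ref{selfinj}}

We first give a criterion for a tube of a quotient algebra to remain a component.

\begin{lem}\label{lift}
Let $B$ be a quotient of an algebra $A$. Let $\cT$ be a generalized standard stable tube of $\Gamma_B$ of rank one, with mouth $E$. If $\dim\tau_AE\leq\dim E$, then $\cT$ is a generalized standard component of $\Gamma_A$.
\end{lem}

\begin{proof}
By the horseshoe lemma, $\dim\tau_A(-)$ is subadditive on short exact sequences. So $\dim\tau_AN\leq\dim N$ for $N$ in $\cT$. As $N\cong\tau_BN$ embeds in $\tau_AN$ \cite[VIII.5.2]{ASS}, we have $\tau_AN\cong N$. The almost split sequence in $\md B$ ending in $N$ is a nonzero element of $\Ext^1_A(N,N)$ annihilated by $\rad\End_A(N)$. Hence it is almost split in $\md A$. Thus $\cT$ is a component of $\Gamma_A$, and its mouth is a brick.
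\end{proof}

Let now $A$ be selfinjective.

\medskip
(i)$\Rightarrow$(ii). Let $\cC$ be a generalized standard quasi-tube of $\Gamma_A$. By \cite[Theorem 1.2 and Proposition 2.3]{MS2}, there are a quotient $B$ of $A$ and a faithful generalized standard stable tube of $\Gamma_B$ all of whose modules lie in $\cC$. Let $\bM$ be the family attached to this tube by Lemma \ref{deform}.

The stable part of $\cC$ is a tube, and far from its mouth the dimension is additive on meshes. So the dimension of a module of $\cC$ differs by a bounded amount from a fixed multiple of its distance to the mouth. In particular,
\[\dim\tau_A(\bM/u^k\bM)-k\dim M_0\]
is a bounded function of $k$.

For a minimal projective presentation $P_1\to P_0\to N\to0$ we have
\[\dim\tau_AN=\dim\Hom_A(P_1,A)-\dim\Hom_A(P_0,A)+\dim\Hom_A(N,A).\]
So $\dim\tau_AN$ is a fixed linear combination of $\dim\Hom_A(N,A)$ and the numbers $\dim\Ext^j_A(N,S)$, for $S$ simple and $j=0,1$. Lemma \ref{generic} now gives $\dim\tau_AM_a=\dim M_a$ for almost all $a$. By Propositions \ref{tilting} and \ref{tubes}, almost all $M_a$ are mouths of generalized standard tubes of $\Gamma_B$ of rank one. Hence (ii) follows from Lemma \ref{lift}.

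\medskip
For the other two implications we use the following notation. Given an ideal $I$, put $B=A/I$ and $J=\ell_A(I)$, and let $e$ be a residual identity of $B$. Then $J=Je$ is the largest $B$-submodule of $A_A$, and it is an injective $B$-module. Since $eIe\subseteq\rad eAe$, every simple $eAe$-module is a $B$-module. For a map $p\colon P_1\to P_0$ in $\add eA$, let $\Theta(N)$ be the complex $\Hom_A(p,N)$, placed in degrees $0$ and $1$. It depends only on $Ne$, so $\Theta$ is also an exact functor on $\md eAe$.

\medskip
(ii)$\Rightarrow$(iii). Let $\cT$ be a generalized standard stable tube of rank one with mouth $E$, and let $I=\ann_A\cT$. By Theorem \ref{main}, we have $B=\End(T)$ on an integral rational curve, and $\cT=\cT_x$. The order $\cA_x$ is hereditary and has one simple module. So $x$ is regular and $E=E_x$. The injective $B$-module $J$ is generated by the faithful tube $\cT$, and $\Hom_B(\cT,B)=0$. Hence the map $J\to A/I$ is zero, which proves (a).

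Let $p$ be a minimal projective presentation of $E$ over $A$. It lies in $\add eA$, because the top of $P_1$ is the socle of $\tau_AE\cong E$. For $N\in\md A$ we have
\[H^0\Theta(N)=\Hom_A(E,N),\qquad H^1\Theta(N)\cong D\Hom_A(N,E).\]
For a $B$-module $N$ the second space is $\Ext^1_B(E,N)$, by \eqref{AR}. Now $H^0\Theta(B)=0$, and $H^1\Theta(A)\to H^1\Theta(B)$ is bijective. So $H^0\Theta(I)=\Hom_A(E,A)$ and $H^1\Theta(I)=0$. The same two equalities hold for $J$ in place of $I$. Therefore $\Theta(Ie/J)$ is acyclic.

It is now enough to show that every $N\in\md eAe$ with $\Theta(N)$ acyclic has a filtration as in (b). We use induction on $\dim N$. Acyclicity gives $\Hom_{eAe}(E,N)=0=\Ext^1_{eAe}(E,N)$. Assume $N\neq0$, and let $N'\neq0$ be its largest $B$-submodule. Every map from a $B$-module to $N$ has its image in $N'$, so the map $\Ext^1_B(E,N')\to\Ext^1_{eAe}(E,N)$ is injective. Thus $N'\in E^\perp$, and Lemma \ref{torsion} shows that $N'=\Phi(F)$ with $F$ of finite length. Moreover, $\Theta(N')$ is acyclic, hence so is $\Theta(N/N')$. The induction hypothesis applies to $N/N'$.

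\medskip
(iii)$\Rightarrow$(i). Let $x$ be a regular point such that $S_x$ does not occur in the filtration in (b), and put $E=E_x$. Lift a projective resolution of $E$ over $B$ to a map $p$ in $\add eA$. On $B$-modules, $\Theta$ computes $\Hom_B(E,-)$ and $\Ext^1_B(E,-)$. Hence $\Theta(I/J)$ is acyclic, $H^1\Theta(J)=0$ and $H^0\Theta(B)=0$. The filtration $J\subseteq I\subseteq A$ then gives
\[H^0\Theta(A)=\Hom_B(E,J)=\Hom_A(E,A),\qquad H^1\Theta(A)=\Ext^1_B(E,B).\]
As $A_A$ is an injective cogenerator, the first equality shows that the surjection $\operatorname{Coker}p\to E$ is bijective. So $\Tr_AE$ is a direct summand of $H^1\Theta(A)$, which has dimension $\dim E$ by \eqref{AR}. By Lemma \ref{lift}, $\cT_x$ is a generalized standard component of $\Gamma_A$. This proves (i) and the last assertion of the theorem. \qed

\section{Proofs of Theorems \ref{tame} and \ref{growth}}

We begin with the necessary facts on nodal orders. An order $\Lambda$ is \emph{nodal} if it has a hereditary overorder $\widetilde\Lambda$ with the same radical such that $S\otimes_\Lambda\widetilde\Lambda$ has length at most two over $\Lambda$ for every simple $\Lambda$-module $S$. Drozd \cite{Dr} proved that the category of finite length modules over a complete order which is not nodal is wild.

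Let $\XX$ be an integral rational nodal curve. The hereditary overorders form a sheaf $\cH\supseteq\cA$ of orders in $M_n(K(t))$ on the normalization $\PP$. Let $Z$ now be the finite set of points of weight greater than one. For $y\in Z$ let $\Pi_y$ index the simple $\cH_y$-modules, and let $\Pi$ be the disjoint union of the $\Pi_y$. Then
\[\prod_{y\in Z}\cH_y/\rad\cH_y=\prod_{i\in\Pi}M_{n_i}(K),\qquad\sum_{i\in\Pi_y}n_i=n.\]
By the classification of nodal orders (\cite[Section 2]{DV}, \cite[Section 3]{BD2}), $\cA$ is determined by a symmetric relation $\approx$ on $\Pi$ in which each index is related to at most one index. Namely, $\cA$ is the preimage in $\cH$ of the subalgebra obtained as follows.
\begin{itemize}
\item If $i\approx j$ and $i\neq j$, then $n_i=n_j$, and we take the diagonal in the two factors.
\item If $i\approx i$, we take a block diagonal subalgebra with two blocks.
\item If $i$ is related to no index, we take the whole factor, and call $i$ \emph{free}.
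\end{itemize}
If all indices in $\Pi_y$ are free, then $p(y)=|\Pi_y|$. Otherwise $p(y)=\infty$. If all weights are finite, then $\coh\XX$ is the category of coherent sheaves on a weighted projective line with these weights. In that case $\End(T)$ is tame concealed if the sum in Theorem \ref{tame} is less than $2$, and tubular if it equals $2$ \cite{GL,LM}.

The inequality in the next lemma also marks the boundary between tame and wild classification of vector bundles \cite{DV}. We derive it directly from the Euler form.

\begin{lem}\label{euler}
Let $T$ be a tilting bundle on an integral rational nodal curve. If $B=\End(T)$ is tame, then $\sum_y(1-1/p(y))\leq2$.
\end{lem}

\begin{proof}
We first show that $\chi(\sEnd P)\geq0$ for every vector bundle $P$. After twisting by an ample line bundle, we may assume that $\Ext^1(T,P)=0$. Then $N=\Phi(P)$ satisfies $\Ext^j_B(N,N)=H^j(X,\sEnd P)$, which is zero for $j=2$. So the scheme of $B$-modules of dimension vector $\mathbf d=[N]$ is smooth at $N$, of dimension $\dim\mathrm{GL}(\mathbf d)-\chi(\sEnd P)$. For a tame algebra this scheme has dimension at most $\dim\mathrm{GL}(\mathbf d)$ \cite{Pe}, as required.

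Let $\Delta$ be the set of nonnegative rational vectors $\mu=(\mu_i)_{i\in\Pi}$ such that $\sum_{i\in\Pi_y}\mu_i=1$ for all $y\in Z$, and $\mu_i=\mu_j$ whenever $i\approx j$. It contains the strictly positive vector $\mu^0=(n_i/n)$. Put
\[w_y(\mu)=1-\sum_{i\in\Pi_y\ \mathrm{free}}\mu_i^2 .\]
This function is concave and nonnegative on $\Delta$, and $w_y(\mu^0)>0$.

Given $\mu\in\Delta$, choose an integer $r>0$ such that all $m_i=r\mu_i$ are even integers. A lattice can be prescribed at finitely many completed stalks, so there is a vector bundle $P$ whose generic stalk has length $r$ and for which the top of $P\otimes_\cA\cH$ has multiplicities $m_i$. For $i\approx i$ we give both blocks the multiplicity $m_i/2$. We have inclusions
\[\sEnd P\subseteq\sEnd(P\otimes_\cA\cH)\subseteq\mathcal N,\]
where $\mathcal N$ is a maximal order in $M_r(K(t))$ on $\PP$, so that $\chi(\mathcal N)=r^2$. The first two orders have the same radical, so the first inclusion has colength $\frac12\sum_{i\text{ not free}}m_i^2$. The second has colength $\frac12\sum_{y\in Z}\big(r^2-\sum_{i\in\Pi_y}m_i^2\big)$. Hence $2\chi(\sEnd P)=r^2\big(2-\sum_yw_y(\mu)\big)$, and
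\begin{equation}\label{ineq}
\sum_{y\in Z}w_y(\mu)\leq2\qquad\text{for all }\mu\in\Delta .
\end{equation}

Suppose that at most one point has infinite weight. Let $\mu$ be uniform at the points of finite weight, and concentrate it on one related pair at the remaining point. (A related pair $\{i,j\}$ may have $i=j$.) Then $w_y(\mu)=1-1/p(y)$ for all $y$, and \eqref{ineq} is the assertion.

Suppose that at least two points have infinite weight. We construct $\mu^1\in\Delta$ which vanishes on the free indices of two such points $y_1,y_2$. If two points have no free index, take $\mu^1=\mu^0$. Otherwise choose $y_1$ of infinite weight such that every other point has a free index. If an index of $y_1$ is related to an index of another point $y_2$, select this pair. If not, select a related pair inside $\Pi_{y_1}$, and also a related pair involving another point $y_2$. At the points met by the selected pairs, concentrate $\mu^1$ equally on these pairs. At every other point, concentrate it on a free index.

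Assume that $Z$ contains a third point $y_3$. For $\mu=(1-\varepsilon)\mu^1+\varepsilon\mu^0$ we get
\[\sum_yw_y(\mu)\geq2(1-\varepsilon^2)+\varepsilon\,w_{y_3}(\mu^0).\]
For small rational $\varepsilon>0$ this contradicts \eqref{ineq}. So $Z=\{y_1,y_2\}$, and the assertion holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
Let $B$ be tame. For each $x$, the functor $\Phi$ is a full exact embedding of the category of finite length $\cA_x$-modules into $\md B$. So this category is not wild, and $\XX$ is nodal by Drozd's theorem. Lemma \ref{euler} gives the inequality, and the list of weights follows from it.

For the converse we may assume that some weight is infinite. Then $\XX$ is of string or almost string type in the sense of \cite{DV}. For such a curve, the main theorem of \cite{BD2} provides a derived tame finite dimensional algebra $A'$ and a fully faithful triangle functor from the perfect complexes on $\XX$ to $\mathrm D^b(\md A')$. The image of $T$ has endomorphism algebra $B$ and no self-extensions in nonzero degrees. Hence it lifts to a bounded complex $W$ of finite dimensional $B$-$A'$-bimodules \cite{Ke2}, and $-\otimes_BW$ is fully faithful on the perfect complexes over $B$.

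Suppose that $B$ is wild. Then there is a family of pairwise nonisomorphic indecomposable $B$-modules parametrized by a surface. After shrinking the surface, their minimal projective presentations form an algebraic family of two-term complexes. Tensoring with $W$, we get a two-parameter family of pairwise nonisomorphic indecomposable objects of $\mathrm D^b(\md A')$. This is impossible for a derived tame algebra. So $B$ is tame.
\end{proof}

\begin{lem}\label{nonbrick}
Let $\cA_x$ be nodal and not hereditary. Then there are infinitely many indecomposable $\cA_x$-modules $N$ of bounded length such that $N$ is not a brick and $\dim\Hom(N,S)=1$ for some simple module $S$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a basic order Morita equivalent to the completion of $\cA_x$, and let $J=\rad\Lambda=\rad\widetilde\Lambda$. Choose a central nonzerodivisor $z\in J$. For a unit $h$ of $\widetilde\Lambda$ we have $z^3h\in z^2J$, and we put $N_h=\Lambda/z^3h\Lambda$. These modules have bounded length, since $z^3h\Lambda\supseteq z^3J$.

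An isomorphism $N_h\cong N_{h'}$ lifts to the projective covers, and so forces $h'\in\Lambda^*h\Lambda^*$. There are infinitely many such double cosets, already modulo $J$. Indeed, if $i\approx j$ with $i\neq j$, then the ratio $h_i/h_j$ of the two scalar components of $h$ is an invariant. If $i\approx i$, then the corresponding component of $h$ is a $2\times2$ matrix, and $h_{12}h_{21}/h_{11}h_{22}$ is an invariant.

So the modules $N_h$ have infinitely many nonisomorphic indecomposable summands $N$. The top of each $N$ is a summand of $\Lambda/J$, hence multiplicity free. Further, $N/Nz^2$ is a nonzero projective $\Lambda/z^2\Lambda$-module. Thus $z$ is a nonzero nilpotent endomorphism of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Assume (i). We proceed in three steps.

\smallskip
(1) \emph{$A$ is tame.} A generalized standard component has only finitely many modules of each dimension, and a regular one is a stable tube or is acyclic (\cite{S1}; see \cite[Section 1]{MS2}). Only finitely many components are not regular. The modules in an acyclic generalized standard component are bricks. Those in a generalized standard stable tube have endomorphism algebras of the form $K[u]/(u^k)$. So in each dimension almost all indecomposable modules have commutative endomorphism algebras.

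If $A$ were wild, there would be a faithful exact functor from the finite dimensional $K\langle a,b\rangle$-modules to $\md A$ which preserves indecomposability, reflects isomorphism and multiplies dimensions by a constant. The images of the modules $K\langle a,b\rangle/(a-c,b)^3$, $c\in K$, would then have equal dimensions and noncommutative endomorphism algebras. Hence $A$ is tame.

By \cite{CB1} and (i), in each dimension almost all indecomposable modules lie in generalized standard stable tubes of rank one. Let $\cT$ be such a tube, and put $I=\ann_A\cT$ and $B=A/I$. It remains to prove that $B$ is tame concealed or tubular, and that only finitely many ideals $I$ occur.

\smallskip
(2) \emph{$B$ is tame concealed or tubular.} By Theorems \ref{main} and \ref{tame}, $B=\End(T)$ on an integral nodal curve, and we must show that all $\cA_x$ are hereditary. Suppose that $\cA_x$ is not. Only finitely many tubes contain a module $\Phi(S)$ with $S$ a simple $\cA_x$-module. So we can choose $N$ and $S$ as in Lemma \ref{nonbrick} such that $\Phi(N)$ lies in a generalized standard tube of $\Gamma_A$ of rank one which does not contain $\Phi(S)$.

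Let $E$ be the mouth of this tube and $j$ the quasi-length of $\Phi(N)$. The functor $\Hom_A(-,\Phi(S))$ is exact on the almost split sequences of the tube. Therefore
\[1=\dim\Hom_A(\Phi(N),\Phi(S))=j\cdot\dim\Hom_A(E,\Phi(S)).\]
Thus $j=1$ and $N$ is a brick, a contradiction.

\smallskip
(3) \emph{Only finitely many ideals $I$ occur.} The minimal positive radical vector of a tame concealed quotient of $A$ is determined by the Cartan matrix of that quotient. So the sum of its coordinates is at most some constant $c$ depending only on $\dim A$. If $B$ is tame concealed, then $\dim E_x\leq c$.

If $B$ is tubular, let $h_0$ and $h_\infty$ be these vectors for its two tame concealed quotients. Then $\Gamma_B$ has a sincere separating family of stable tubes in which the tubes of rank one have mouths of dimension vector at most $h_0+h_\infty$ \cite[5.2, 5.3]{Ri}. By \cite{LP1}, this family also comes from a tilting bundle on a weighted projective line.

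In both cases Proposition \ref{tubes} gives infinitely many indecomposable $A$-modules of dimension at most $2c$, every infinite set of which has annihilator $I$. Since $A$ is tame, almost all indecomposable modules of dimension at most $2c$ are fibres of finitely many one-parameter families, which do not depend on $I$. One of these families has infinitely many of our modules as fibres, and then its annihilator is $I$. This proves (ii).

\smallskip
Assume now (ii), and fix $d$. Then $A$ is tame. By \cite{Ri}, almost all indecomposable modules of dimension $d$ lie in standard tubes of rank one of the given quotient algebras. By \cite{CB1}, almost all mouths $E$ of these tubes with $\dim E\leq d$ satisfy $\tau_AE\cong E$. So (i) follows from Lemma \ref{lift}.

The last assertion holds because tame concealed and tubular algebras are of linear growth \cite{S0}.
\end{proof}

\section{Examples}

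The examples below illustrate Theorems \ref{main}, \ref{tame} and \ref{selfinj}, in this order.

\begin{ex}
Let $\Lambda\subseteq M_w(K)$ be an arbitrary basic algebra. Let $\cA\subseteq M_{1+w}(\cO_{\PP})$ consist of the matrices whose value at $\infty$ lies in $\left(\begin{smallmatrix}K&K^w\\0&\Lambda\end{smallmatrix}\right)$. Write $\cA=P\oplus P'$ for the two block rows, and put $T=P\oplus P'\oplus P(-1)$.

The sheaf $\sEnd P'$ contains $\cO(-1)^{w^2}$, and the quotient is the skyscraper $\Lambda$. All other sheaves of homomorphisms between the three summands are sums of copies of $\cO(-1)$, $\cO$ and $\cO(1)$. So $\Ext^1(T,T)=0$. For $x\neq\infty$, the sheaf $S_x$ is the cokernel of a monomorphism $P(-1)\to P$. By Lemma \ref{gen}, $T$ is tilting, and
\[\End(T)=\begin{pmatrix}K&K^w&K^2\\0&\Lambda&D(K^w)\\0&0&K\end{pmatrix}.\]
This recovers Skowro\'nski's result \cite{S4} that every algebra $\Lambda$ is a quotient of an algebra with a faithful generalized standard stable tube. The algebra $\Lambda$ is encoded in a single singular point of the curve.
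\end{ex}

\begin{ex}
Let $\cA\subseteq M_2(\cO_{\PP})$ consist of the matrices whose value at $\infty$ is upper triangular with equal diagonal entries. This is a nodal curve of weight type $(\infty)$. Let $P\subseteq\cA$ be the right ideal of matrices whose first row vanishes at $t=0$, so that $\cA/P=S_0$.

We have $H^1(\cA)=0$, and $H^0(\cA)\to H^0(S_0)$ is bijective. Hence $\RHom(\cA,P)=0$. The long exact sequences then show that $T=\cA\oplus P$ has no self-extensions and that $\dim\End(T)=8$. For $x\neq\infty$, multiplying the first row by $(t-x)/t$ gives a monomorphism $P\to\cA$ with cokernel $S_x$. So $T$ is tilting.

The algebra $B=\End(T)$ is generated by its two idempotents, $\alpha=e_{12}\in\End(\cA)$, the inclusion $\beta\colon P\to\cA$, and $\delta=t^{-1}e_{21}\in\End(P)$. Its quiver is one arrow $\beta$ with loops $\alpha$ and $\delta$ at the ends, and the relations are $\alpha^2=\delta^2=0$. This is a gentle algebra of infinite global dimension. The tubes $\cT_x$, $x\neq\infty$, are faithful and generalized standard, with mouths of dimension vector $(2,2)$.
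\end{ex}

\begin{ex}
Let $A$ be the symmetric algebra generated by arrows $a,b\colon1\to2$ and $a',b'\colon2\to1$, subject to
\[ab'=ba'=a'b=b'a=0,\qquad(aa')^2=bb',\qquad(a'a)^2=b'b.\]
Let $I$ be the ideal generated by $a'$ and $b'$. Then $B=A/I$ is the Kronecker algebra, and $e=1$. The ideal $\ell_A(I)$ has the basis $b'$, $a'aa'$, $bb'$, $b'b$. The quotient $I/\ell_A(I)$ is the direct sum of two copies of the simple regular $B$-module on which $b$ acts as zero.

By Theorem \ref{selfinj}, almost all tubes of $\Gamma_B$ are generalized standard components of $\Gamma_A$. But $A$ has Loewy length five, so it is not an orbit algebra of the repetitive category of $B$. Thus the annihilator $I$ of a generalized standard tube of a selfinjective algebra need not satisfy $\ell_A(I)=Ie$.
\end{ex}

\end{document}
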